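\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
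\numberwithin{equation}{section}

\title[Frobenius liftability and torus actions]{On Frobenius liftability of singularities with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $F$-liftable normal varieties with a torus action of complexity one, in every dimension and every positive characteristic. In this class, every globally $F$-split variety is universally homeomorphic to an $F$-liftable one. The classification also produces $F$-liftable varieties of a new type. For every $p\geq 5$, we obtain an $F$-liftable projective surface with toric singularities that is not an image of any toric fibration over an abelian variety. We also obtain a strongly $F$-regular $F$-liftable threefold singularity, no quasi-\'etale cover of which carries a log canonical pair with free logarithmic tangent sheaf.
\end{abstract}

\maketitle
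\tableofcontents

\section{Introduction}

Fix an algebraically closed ground field $k$ of characteristic $p>0$. A normal variety is called \textit{$F$-liftable} if it lifts to $W_2(k)$ together with its Frobenius morphism.

The classical examples come from commutative algebraic groups: they are ordinary abelian varieties \cite{MS87} and toric varieties \cite{BTLM}. Achinger, Witaszek, and Zdanowicz \cite[Conjecture 1]{AWZ} conjectured that a smooth projective $F$-liftable variety always has a finite \'etale cover that is a toric fibration over an abelian variety.

The local theory was begun by Zdanowicz \cite{Zda18}. Kawakami and Takamatsu \cite{KT24,KT26a} showed that, for normal surface singularities, $F$-liftability agrees with $F$-purity, with a single exception in characteristic five. The two notions separate in higher dimension. Among isolated complete intersection singularities of dimension at least three, the only singular $F$-liftable one is the three-dimensional ordinary double point \cite{KT26b}. The same paper treats the threefolds $xy=g(z,w)$, and shows in particular that $xy=H^p$ is $F$-liftable for every nonzero $H$. A general source of examples is the following theorem of Kawakami.

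\begin{thm}[{\cite[Theorem G]{Kaw26}}]\label{thm:Kawakami}
Let $X$ be a normal variety and $D$ a reduced divisor. If $(X,D)$ is $F$-pure and $\sT_X(-\log D)$ is locally free, then $(X,D)$ is locally $F$-liftable. If $(X,D)$ is globally $F$-split and $\sT_X(-\log D)$ is free, then $(X,D)$ is $F$-liftable.
\end{thm}

These results raise two questions. What separates $F$-liftability from $F$-purity in higher dimension? And does every $F$-liftable variety come from a group action, or at least from vector fields, after passing to a cover? We answer the first question for varieties with a torus action of complexity one, and we answer the second in the negative.

\subsection{$F$-liftability for varieties with a torus action}\label{subsec:intro}

Let $T$ be a torus acting faithfully on a normal variety $X$. Let $M$ be the character lattice, $N=\Hom(M,\Z)$, and $K_0=k(X)^T$. The \textit{complexity} of the action is $\dim X-\dim T$. Choose rational functions $\chi^m$ of weight $m\in M$ with $\chi^{m+m'}=\chi^m\chi^{m'}$.

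An invariant prime divisor $D$ on $X$ is \textit{vertical} if $\ord_D$ is nontrivial on $K_0$. Then $\ord_D|_{K_0}=\mu_D\ord_P$ for a divisorial valuation $\ord_P$ of $K_0$ and an integer $\mu_D\geq 1$. We say that $D$ \textit{lies over} $P$, and we define its \textit{slope} $\nu_D\in N\otimes\Q$ by
\[
\nu_D(m)=\ord_D(\chi^m)/\mu_D .
\]
The valuations $P$ that occur are the prime divisors of a smooth variety $Y$, the \textit{base} of $X$. We set
\[
\lambda_P=
\begin{cases}
\displaystyle\max_{D\text{ over }P}\mu_D & \text{if the slopes over $P$ lie in $N\otimes\Z_{(p)}$ and agree modulo $p$,}\\
\infty & \text{otherwise,}
\end{cases}
\]
and we define two boundaries on $Y$:
\[
B_X=\sum_P\Bigl(1-\frac1{\lambda_P}\Bigr)P,\qquad
\Delta_X=\sum_P\Bigl(1-\frac1{\max_{D\text{ over }P}\mu_D}\Bigr)P .
\]
The boundary $\Delta_X$ is known to govern Frobenius splitting, by work of Watanabe \cite{Wat91} and Achinger--Ilten--S\"u{\ss} \cite{AIS}. We show that $B_X$ governs Frobenius lifting.

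\begin{theo}\label{thm:A}
Let $X$ be a normal variety with a faithful torus action of complexity one, and let $Y$ be its base curve. The following are equivalent.
\begin{enumerate}
\item $X$ is $F$-liftable.
\item $(Y,B_X)$ is globally $F$-split.
\item One of the following holds:
\begin{enumerate}
\item $Y$ is affine;
\item $Y$ is an ordinary elliptic curve and $B_X=0$;
\item $Y\cong\PP^1$ and the weights $\lambda_P>1$ are as in Table \ref{table}.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{table}[ht]
\caption{$F$-liftable weights on $\PP^1$}\label{table}
\centering
\begin{tabular}{|l|l|}
\hline
weights $\lambda_P>1$ & condition\\
\hline\hline
at most two weights, possibly $\infty$ & none\\ \hline
$(2,2,\lambda)$ with $2\leq\lambda\leq\infty$ & $p\geq3$\\ \hline
$(2,3,3)$, $(2,3,4)$ & $p\geq5$\\ \hline
$(2,3,5)$ & $p\geq7$\\ \hline
$(3,3,3)$, $(2,3,6)$ & $p\equiv1 \bmod 3$\\ \hline
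$(2,4,4)$ & $p\equiv1\bmod4$\\ \hline
$(2,2,2,2)$ & $p\geq3$ and the double cover is ordinary\\ \hline
\end{tabular}
\end{table}

There is no assumption of projectivity, and none on the singularities beyond normality. In particular, the theorem decides $F$-liftability at every point of such a variety (Remark \ref{rem:local}). It is deduced from a comparison between $X$ and $(Y,B_X)$ that holds in any complexity (Theorem \ref{thm:reduction}).

\subsection{Applications of Theorem \ref{thm:A}}

\subsubsection{$F$-splitting and $F$-liftability up to homeomorphism}

Dividing by the Frobenius kernel $T[p^e]$ multiplies all slopes by $p^e$, and so removes the difference between the two boundaries.

\begin{theo}\label{thm:B}
\leavevmode
\begin{enumerate}
\item Let $X$ be a globally $F$-split normal variety with a faithful action of a torus $T$ of complexity one. Then $X/T[p^e]$ is $F$-liftable for all $e\gg0$.
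\item Every smooth quadric, and the affine cone over it, admits a finite universal homeomorphism onto a normal $F$-liftable variety.
\end{enumerate}
\end{theo}

Thus the failure of $F$-liftability for ordinary double points of dimension at least four cannot be detected by any invariant of the perfection. It also follows that $F$-liftability does not descend along split finite morphisms (Corollary \ref{cor:descent}), although it descends along finite morphisms of degree prime to $p$ \cite{KT24}.

\subsubsection{$F$-liftable varieties of a new type}

The weight $\lambda_P$ is the \textit{maximum} of the multiplicities over $P$, whereas a cover that makes the fiber reduced must ramify to their \textit{least common multiple}. We exploit this difference. Below, a \textit{toric fibration over an abelian variety} $A$ means a variety $(\mathcal P\times V)/T$, where $\mathcal P\to A$ is a torsor under a torus $T$ and $V$ is a complete normal toric variety for $T$.

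\begin{theo}\label{thm:C}
Suppose that $p\geq5$. There exists a globally $F$-regular, $F$-liftable projective surface $S$ with toric singularities that admits no surjective morphism from
\begin{enumerate}
\item a toric fibration over an abelian variety, or
\item a complete normal variety whose tangent sheaf is generically generated by global sections.
\end{enumerate}
\end{theo}

The morphism may be ramified, inseparable, or of positive relative dimension. So even a very weak form of the conjecture of \cite{AWZ} fails for surfaces with toric singularities.

There is a local counterpart. Toric singularities and the hypersurfaces $xy=H^p$ satisfy the hypotheses of Theorem \ref{thm:Kawakami} for a suitable $D$, and quotient singularities of order prime to $p$ do so after a quasi-\'etale cover. Nevertheless, the converse of Theorem \ref{thm:Kawakami} is false even up to such covers.

\begin{theo}\label{thm:D}
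Suppose that $p\geq5$. There exists a strongly $F$-regular, $F$-liftable threefold singularity whose henselization $X^h$ has the following properties.
\begin{enumerate}
\item Every connected finite quasi-\'etale cover of $X^h$ is trivial.
\item There is no reduced divisor $D$ such that $\sT_{X^h}(-\log D)$ is free and $(X^h,D)$ is lc. In particular, there is none such that this sheaf is free and $(X^h,D)$ is $F$-pure.
\end{enumerate}
\end{theo}

\begin{rem}
We do not obtain a classification of $F$-liftable singularities without a torus action. Theorems \ref{thm:C} and \ref{thm:D} exclude the natural candidates for one. Both examples are singular in codimension two, so they say nothing about the conjecture of \cite{AWZ} for smooth varieties, or about isolated singularities of dimension at least three.
\end{rem}

\section{Preliminaries}

\subsection{Notation and terminology}
\begin{enumerate}
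\item Varieties are integral, separated, and of finite type over $k$. Differentials are taken over $k$, and $\sT_X$ is the sheaf of derivations of $\sO_X$. A finite cover of normal schemes is \textit{quasi-\'etale} if it is \'etale in codimension one. An action is \textit{faithful} if its scheme-theoretic kernel is trivial.

\item A \textit{prime divisor} $P$ of a function field $K$ is a prime divisor on a normal model, identified with its valuation. We write $\sO_P$ for its local ring and $\Omega_P\subset\Omega_P(\log)$ for the modules of regular and logarithmic one-forms. \textit{Coordinates} at $P$ are a uniformizer $t$ and elements $y_j\in\sO_P$ such that $dt$ and the $dy_j$ form a basis of $\Omega_P$.

\item We write $C$ for the Cartier operator. Its kernel on closed one-forms of $K$ is $dK$. On a smooth variety $Y$, the regular one-forms lying in $dK$ form the coherent sheaf $B^1_Y\cong F_*\sO_Y/\sO_Y$. By the logarithmic Cartier isomorphism \cite[Theorem 7.2]{Kat70}, a closed form $\alpha\in\Omega_P(\log)$ satisfies $C\alpha\in\Omega_P(\log)$ and
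\begin{equation}\label{eq:res}
\res_P(\alpha)=\res_P(C\alpha)^p.
\end{equation}

\item A pair $(X,\Delta)$ is \textit{globally $F$-split} if $\sO_X\to F_*\sO_X(\lceil(p-1)\Delta\rceil)$ splits. For strong and global $F$-regularity we refer to \cite{SS10}.
\end{enumerate}

\subsection{Cartier sections}

\begin{defn}
A \textit{Cartier section} of a function field $K$ is an additive map $\xi\colon\Omega_K^1\to\Omega^1_K$ such that
\[
\xi(a\alpha)=a^p\xi(\alpha),\qquad d\xi(\alpha)=0,\qquad C\xi(\alpha)=\alpha
\]
for all $a\in K$ and $\alpha\in\Omega^1_K$. It is \textit{regular} at a prime divisor $P$ if $\xi(\Omega_P)\subset\Omega_P$.
\end{defn}

Kawakami and Takamatsu proved that a normal variety is $F$-liftable exactly when the reflexive Cartier operator on one-forms is a split surjection. Maps of reflexive sheaves are determined in codimension one, so their result reads as follows.

\begin{thm}[{\cite[Theorem 3.3]{KT24}}]\label{thm:KT}
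A normal variety $X$ is $F$-liftable if and only if $k(X)$ has a Cartier section that is regular at every prime divisor on $X$.
\end{thm}

We need a version with weights.

\begin{defn}\label{def:orbifold}
Let $\lambda\in\Z_{\geq1}\cup\{\infty\}$. A Cartier section $\xi$ is \textit{$\lambda$-regular} at $P$ if it is regular at $P$ and, in case $\lambda>1$,
\[
\xi(\Omega_P(\log))\subset t^{-\lfloor(p-1)/\lambda\rfloor}\,\Omega_P(\log),
\]
where $t$ is a uniformizer. For a smooth variety $Y$, we call a pair $(Y,\sum(1-1/\lambda_P)P)$ \textit{$F$-liftable} if some Cartier section of $k(Y)$ is $\lambda_P$-regular at every prime divisor $P$ on $Y$.
\end{defn}

A $\lambda$-regular section is $\lambda'$-regular for all $\lambda'\leq\lambda$. By \eqref{eq:res}, a Cartier section that preserves $\Omega_P(\log)$ also preserves $\Omega_P$, and hence is $\infty$-regular.

\begin{lem}\label{lem:curve}
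Let $Y$ be a smooth curve and $B=\sum(1-1/\lambda_P)P$. Then $(Y,B)$ is $F$-liftable if and only if it is globally $F$-split.
\end{lem}

\begin{proof}
A Cartier section $\xi$ that is regular on $Y$ is a splitting of $C\colon F_*\omega_Y\to\omega_Y$. By duality, this is the same as a Frobenius splitting of $Y$. If $\xi(dt)=\sigma\,dt$ at $P$, then the divisor of the splitting has multiplicity $\ord_P\sigma$ at $P$, and $\xi(\dlog t)=t^{1-p}\sigma\dlog t$. Hence $\xi$ is $\lambda$-regular at $P$ if and only if
\[
\ord_P\sigma\geq p-1-\lfloor(p-1)/\lambda\rfloor=\lceil(p-1)(1-1/\lambda)\rceil. \qedhere
\]
\end{proof}

\section{$F$-liftability and torus actions}

\begin{conv}
In this section, $X$ is a normal variety with a faithful action of a torus $T$ of dimension $r$, of arbitrary complexity. We use the notation of Subsection \ref{subsec:intro}, put $K=k(X)$, and fix a basis $m_1,\dots,m_r$ of $M$.
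\end{conv}

\subsection{Invariant divisors}\label{subsec:divisors}

We recall the standard description of $X$ in codimension one (cf.\ \cite{AH06,AIS}). By Sumihiro's theorem \cite{Sum74}, $X$ is covered by invariant affine open subsets $\Spec R$. Inverting all nonzero homogeneous elements of such a ring $R$ gives the Laurent polynomial ring $K_0[M]=\bigoplus_m K_0\chi^m$.

If a prime divisor $D$ on $X$ is not invariant, then its ideal contains no nonzero homogeneous element, so $\sO_D$ is a localization of $K_0[M]$. If $D$ is invariant, then
\begin{equation}\label{eq:monomial}
\ord_D\Bigl(\sum a_m\chi^m\Bigr)=\min_m\ord_D(a_m\chi^m)\qquad(a_m\in K_0).
\end{equation}
If, in addition, $D$ is not vertical, then $\sO_D$ is a localization of $K_0[z,u_2^{\pm1},\dots,u_r^{\pm1}]$, where $z,u_2,\dots,u_r$ is a suitable basis of the group $\{\chi^m\}$.

Let $D$ be vertical, and let $t\in K_0$ be a uniformizer of the restricted valuation $\ord_P$. Consider the free abelian group
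\[
\Gamma=\{t^j\chi^m\mid j\in\Z,\ m\in M\}.
\]
By \eqref{eq:monomial}, $\ord_D\colon\Gamma\to\Z$ is surjective. In particular, $\mu_D$ is the order of $\nu_D$ in $(N\otimes\Q)/N$. Choose a basis $z,u_1,\dots,u_r$ of $\Gamma$ with $\ord_Dz=1$ and $\ord_Du_i=0$. By \eqref{eq:monomial}, the residue field of $D$ is purely transcendental over that of $P$, on the classes of the $u_i$. Counting transcendence degrees shows that $P$ is a prime divisor of $K_0$ \cite[Lemma 2.45]{KM98}.

Extend $t$ to coordinates $t,y_j$ at $P$. The element $t$ is $z^{\mu_D}$ times a monomial in the $u_i$, and $\sO_D$ is the localization of
\[
\sO_P\otimes_{k[t]}k[z,u_1^{\pm1},\dots,u_r^{\pm1}]
\]
at the prime ideal $(z)$. As $\sO_P$ is essentially smooth over $k[t]$, we find that
\begin{equation}\label{eq:basis}
dz,\quad \dlog u_1,\ \dots,\ \dlog u_r,\quad dy_j\qquad\text{form a basis of }\Omega_D.
\end{equation}

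Some dense open subset of $X$ has the form $Y^\circ\times T$, with $Y^\circ$ smooth and with the $\chi^m$ as characters of $T$. The vertical divisors meeting it have multiplicity one and slope zero, and there are only finitely many others. Hence there is a normal model of $K_0$ on which all the $P$ that occur are divisors, and which has only finitely many other prime divisors. Deleting those and the singular locus gives a base $Y$. It is unique up to closed subsets of codimension at least two.

A different choice of the $\chi^m$ translates all slopes over $P$ by the same element of $N$. So $B_X$ and $\Delta_X$ do not depend on that choice.

\subsection{Homogeneous Cartier sections}

The module $\Omega^1_{K_0[M]}$ is $M$-graded. Its part of degree $m$ is $\chi^m\mathcal E$, where
\[
\mathcal E=\Omega^1_{K_0}\oplus\bigoplus_{i=1}^rK_0\dlog\chi^{m_i}.
\]
We call a Cartier section $\xi$ of $K$ \textit{homogeneous} if $\xi(\mathcal E)\subset\mathcal E$.

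\begin{lem}\label{lem:homogeneous}
If $X$ is $F$-liftable, then $K$ has a homogeneous Cartier section that is regular at every prime divisor on $X$.
\end{lem}

\begin{proof}
Take $\xi$ as in Theorem \ref{thm:KT}. For each invariant affine open subset $\Spec R$, it preserves the module $\Omega_R^{[1]}$ of reflexive one-forms. Hence it preserves the localization $\Omega^1_{K_0[M]}$.

For $\alpha\in\mathcal E$, let $\xi'(\alpha)$ be the degree zero component of $\xi(\alpha)$. Extend $\xi'$ to $\Omega_K^1=K\otimes_{K_0}\mathcal E$ by the rule $\xi'(a\alpha)=a^p\xi'(\alpha)$. The differential $d$ preserves degrees. The operator $C$ sends closed forms of degree $pm$ to forms of degree $m$, and kills closed homogeneous forms whose degree is not in $pM$. Therefore $\xi'$ is a homogeneous Cartier section.

If $\alpha$ has degree $m$, then $\xi'(\alpha)$ is the degree $pm$ component of $\xi(\alpha)$. Since $\Omega^{[1]}_R$ is a graded submodule preserved by $\xi$, it is preserved by $\xi'$.
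\end{proof}

\begin{lem}\label{lem:pairs}
Homogeneous Cartier sections $\xi$ of $K$ correspond bijectively to pairs $(\xi_0,\beta)$ of a Cartier section $\xi_0$ of $K_0$ and a homomorphism $\beta\colon M\to dK_0$, by
\[
\xi|_{\Omega^1_{K_0}}=\xi_0,\qquad \xi(\dlog\chi^m)=\dlog\chi^m+\beta(m).
\]
Every such $\xi$ is regular at each prime divisor on $X$ that is not vertical.
\end{lem}

\begin{proof}
A form $\alpha+\sum a_i\dlog\chi^{m_i}\in\mathcal E$ is closed if and only if $\alpha$ is closed and $a_i=b_i^p$ with $b_i\in K_0$. Its image under $C$ is then $C\alpha+\sum b_i\dlog\chi^{m_i}$. This proves the first assertion.

If $D$ is not vertical, then $K_0\subset\sO_D$. By Subsection \ref{subsec:divisors}, $\Omega_D$ is generated by $\Omega^1_{K_0}$, by forms $\dlog\chi^m$ with $\chi^m\in\sO_D^\times$, and possibly by one form $dz$ with $z=\chi^{m_0}$. The section $\xi$ sends each of them into $\Omega_D$. For the last one, this follows from $\xi(dz)=z^{p-1}dz+z^p\beta(m_0)$.
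\end{proof}

The next lemma is the main local computation.

\begin{lem}\label{lem:local}
Let $\xi=(\xi_0,\beta)$ be a homogeneous Cartier section, and let $D$ be a vertical divisor over $P$. Let $t$ be a uniformizer at $P$, and put
\[
\varepsilon_P=\xi_0(\dlog t)-\dlog t\in dK_0 .
\]
\begin{enumerate}
\item Suppose that $p\nmid\mu_D$, and let $\bar\nu_D\colon M\to\F_p$ be the reduction of the slope. Then $\xi$ is regular at $D$ if and only if $\xi_0$ is $\mu_D$-regular at $P$ and
\[
\beta(m)-\bar\nu_D(m)\,\varepsilon_P\in\Omega_P\qquad\text{for all }m\in M.
\]
\item If $p\mid\mu_D$ and $\xi$ is regular at $D$, then $\xi_0$ is $\infty$-regular at $P$.
\item If $\xi_0$ is $\infty$-regular at $P$ and $\beta(M)\subset\Omega_P$, then $\xi$ is regular at $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\mu=\mu_D$. The map $\dlog$ embeds $\Gamma\otimes\F_p$ into $\Omega^1_K$. Under this embedding, the kernel of $\ord_D\bmod p$ has the basis $\dlog u_1,\dots,\dlog u_r$.

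(1) The forms
\[
\eta_m=\dlog\chi^m-\bar\nu_D(m)\dlog t\qquad(m=m_1,\dots,m_r)
\]
are another basis of this kernel, and $\dlog t-\mu\dlog z$ belongs to it. By \eqref{eq:basis}, the forms $z\dlog t$, $\eta_{m_i}$, $dy_j$ are therefore a basis of $\Omega_D$. So, for $a,b_j\in K_0$ and $n\geq0$,
\[
a\dlog t+\sum b_j\,dy_j\in z^{-n}\Omega_D
\iff
\mu\ord_Pa\geq1-n\ \text{ and }\ \mu\ord_Pb_j\geq-n\text{ for all }j.
\]
If $\mu>1$, then $\mu$ does not divide $p$, so $\lfloor p/\mu\rfloor=\lfloor(p-1)/\mu\rfloor$. Taking $n=0$ and $n=p$, we obtain
\[
\Omega^1_{K_0}\cap\Omega_D=\Omega_P,\qquad
\Omega^1_{K_0}\cap z^{-p}\Omega_D=
\begin{cases}
t^{-p}\Omega_P&\text{if }\mu=1,\\
t^{-\lfloor(p-1)/\mu\rfloor}\Omega_P(\log)&\text{if }\mu>1.
\end{cases}
\]
The values of $\xi$ on our basis are
\begin{gather*}
\xi(dy_j)=\xi_0(dy_j),\qquad \xi(z\dlog t)=z^p\xi_0(\dlog t),\\
\xi(\eta_m)=\eta_m+\beta(m)-\bar\nu_D(m)\varepsilon_P .
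\end{gather*}
The forms in the first line lie in $\Omega_D$ exactly when $\xi_0$ is $\mu$-regular at $P$. Here we use that the bound on $\xi_0(\dlog t)$ implies $\xi_0(dt)=t^p\xi_0(\dlog t)\in\Omega_P$. The second line gives the condition on $\beta$.

(2) Since $t$ is part of a basis of $\Gamma$ and $p\mid\ord_Dt$, the form $\dlog t$ is a nonzero $\F_p$-linear combination of the $\dlog u_i$. Thus $\dlog t$ and the $dy_j$ are part of a basis of $\Omega_D$, and $\Omega^1_{K_0}\cap\Omega_D=\Omega_P(\log)$. This module is preserved by $\xi_0$.

(3) The exact form $\varepsilon_P$ lies in $\Omega_P(\log)$, hence in $\Omega_P$ by \eqref{eq:res}. It follows that $\xi(\dlog f)-\dlog f\in\Omega_P\subset\Omega_D$ for all $f\in\Gamma$. So $\xi(\dlog u_i)$ and $\xi(dz)=z^p\xi(\dlog z)$ lie in $\Omega_D$, as does $\xi_0(dy_j)$. We conclude by \eqref{eq:basis}.
\end{proof}

\subsection{Characterization of $F$-liftability via the base}

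\begin{thm}\label{thm:reduction}
If $X$ is $F$-liftable, then so is $(Y,B_X)$. The converse holds under either of the following assumptions:
\begin{enumerate}
\item[\textup{(a)}] $H^1(Y,B^1_Y)=0$;
\item[\textup{(b)}] all slopes lie in $pN\otimes\Z_{(p)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $X$ is $F$-liftable, and take $\xi=(\xi_0,\beta)$ as in Lemma \ref{lem:homogeneous}. We check that $\xi_0$ is $\lambda_P$-regular at each $P$. If $\lambda_P<\infty$, this is Lemma \ref{lem:local}(1). If $p\mid\mu_D$ for some $D$ over $P$, it is Lemma \ref{lem:local}(2). In the remaining case, there are $D,D'$ over $P$ and $m\in M$ with $\bar\nu_D(m)\neq\bar\nu_{D'}(m)$. Subtracting the two conditions on $\beta(m)$ in Lemma \ref{lem:local}(1) gives $\varepsilon_P\in\Omega_P$. As $\xi_0$ is regular at $P$, it is $\infty$-regular there.

Conversely, let $\xi_0$ be $\lambda_P$-regular at every $P$. In particular, it is regular on $Y$. If $\lambda_P<\infty$, let $c_P\colon M\to\F_p$ be the common reduction of the slopes over $P$. If $\lambda_P=\infty$, put $c_P=0$. Then $c_P=0$ for all but finitely many $P$. By Theorem \ref{thm:KT} and Lemmas \ref{lem:pairs} and \ref{lem:local}, it suffices to find, for each $m\in\{m_1,\dots,m_r\}$, a form $\beta(m)\in dK_0$ such that
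\begin{equation}\label{eq:polar}
\beta(m)-c_P(m)\varepsilon_P\in\Omega_P\qquad\text{for all }P.
\end{equation}
In case (b), we take $\beta=0$.

In case (a), choose a divisor on $Y$ whose coefficient at each $P$ reduces to $c_P(m)$. Let $f_\alpha$ be its local equations on an affine open cover $\{U_\alpha\}$, and put
\[
\varepsilon_\alpha=\xi_0(\dlog f_\alpha)-\dlog f_\alpha\in dK_0 .
\]
For a unit $u$, the form $\xi_0(\dlog u)-\dlog u$ is regular and exact. Hence the differences $\varepsilon_\alpha-\varepsilon_{\alpha'}$ form a \v{C}ech cocycle with values in $B^1_Y$. For the same reason, $\varepsilon_\alpha-c_P(m)\varepsilon_P\in\Omega_P$ whenever $P$ meets $U_\alpha$. By (a), there are $b_\alpha\in B^1_Y(U_\alpha)$ such that $\varepsilon_\alpha-b_\alpha$ is independent of $\alpha$. This form satisfies \eqref{eq:polar}.
\end{proof}

\begin{eg}
Let $Y$ be a smooth affine variety, $g$ a nonzero regular function on $Y$, and $X=\{xy=g\}\subset Y\times\A^2$. Over a component of $\{g=0\}$ of multiplicity $a$ there are two divisors, with slopes $0$ and $a$. So $X$ is $F$-liftable if and only if $(Y,B)$ is, where $B$ is the reduced sum of the components whose multiplicity is prime to $p$. For $Y$ a formal surface germ, the corresponding statement is proved in \cite{KT26b}, where the role of multiplicities divisible by $p$ was observed.
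\end{eg}

\section{$F$-liftability in complexity one}

In this section, we prove Theorem \ref{thm:A} and compare it with the criterion for Frobenius splitting.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The implication (1)$\Rightarrow$(2) follows from Theorem \ref{thm:reduction} and Lemma \ref{lem:curve}. For the converse, it remains to see that $H^1(Y,B^1_Y)=0$. This is clear if $Y$ is affine. If $Y$ is projective, this group is the cokernel of Frobenius on $H^1(Y,\sO_Y)$. Since $Y$ is globally $F$-split, that map is injective, hence bijective.

We now compare (2) and (3). A smooth affine curve with a boundary whose coefficients are at most one is globally $F$-split. If $Y$ is projective of positive genus, then a splitting of $(Y,B_X)$ is a nonzero section of $\omega_Y^{1-p}$ vanishing on the support of $B_X$. It exists exactly in case (b).

Finally, let $Y=\PP^1$. Replacing a weight $\infty$ by a large integer does not change $\lceil(p-1)B_X\rceil$. The list in Table \ref{table} is then Watanabe's list of the globally $F$-split pairs $(\PP^1,\sum(1-1/\lambda_P)P)$ \cite[Theorem 4.2]{Wat91}.
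\end{proof}

\begin{rem}\label{rem:local}
Let $x\in X$ be a closed point, and choose an invariant affine neighborhood $U=\Spec R$ in which the orbit of $x$ is closed. If $R^T\neq k$, then the base of $U$ is affine, so $U$ is $F$-liftable. If $R^T=k$, then every nonempty invariant closed subset of $U$ contains $x$. The locus where the reflexive Cartier operator does not split locally is closed and invariant, and on an affine variety local splitting implies global splitting. In both cases, $X$ is $F$-liftable at $x$ if and only if $U$ satisfies the conditions of Theorem \ref{thm:A}.
\end{rem}

The following criterion is known \cite{Wat91,AIS}. We include a short proof in our notation.

\begin{prop}\label{prop:split}
In complexity one, $X$ is globally $F$-split if and only if $(Y,\Delta_X)$ is.
\end{prop}

\begin{proof}
By duality, a Frobenius splitting of $X$ is a $p$-linear section $s$ of the Cartier operator on the top-degree forms of $K$ that preserves the forms regular at each prime divisor on $X$. As in Lemma \ref{lem:homogeneous}, we may assume that $s$ is homogeneous. Put $\eta=\dlog\chi^{m_1}\wedge\dots\wedge\dlog\chi^{m_r}$. The homogeneous sections are given by $s(\alpha\wedge\eta)=\xi_0(\alpha)\wedge\eta$, where $\xi_0$ is a Cartier section of $K_0$.

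As in Lemma \ref{lem:pairs}, only vertical divisors impose conditions. At a vertical divisor $D$ over $P$, the regular top-degree forms are generated by $z\dlog t\wedge\eta$, by \eqref{eq:basis}. If $\xi_0(\dlog t)=a\dlog t$, the condition at $D$ is $p+\mu_D\ord_Pa\geq1$. This says that $\xi_0$ is $\mu_D$-regular at $P$. We conclude by Lemma \ref{lem:curve}.
\end{proof}

\begin{eg}
Let $X$ be the spectrum of a normal two-dimensional positively graded $k$-algebra. Exactly one divisor lies over each point of the base. Thus $B_X$ and $\Delta_X$ differ only where $p\mid\mu_D$, and $\lceil(p-1)B_X\rceil=\lceil(p-1)\Delta_X\rceil$. So $X$ is $F$-liftable if and only if it is $F$-pure. This recovers the quasi-homogeneous case of \cite{KT24,KT26a} without the classification of surface singularities.
\end{eg}

\begin{eg}\label{eg:quadric}
Let $Q=\{x_1y_1+x_2y_2+z^2=0\}\subset\PP^4$, with $T=\Gm^2$ and $\chi^{m_i}=x_i/z$. The base is $\PP^1$, with coordinate $x_1y_1/z^2$. Over $0$ lie $\{x_1=0\}$ and $\{y_1=0\}$, with slopes $(1,0)$ and $(0,0)$. The fiber over $-1$ is similar, and over $\infty$ lies $\{z=0\}$ with multiplicity two. So $\Delta_Q=\frac12[\infty]$, while $\deg B_Q>2$. We recover the known fact that $Q$ is globally $F$-split but not $F$-liftable.
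\end{eg}

\section{Proof of Theorem \ref{thm:B}}

The quotient $X_e=X/T[p^e]$ is obtained by gluing the spectra of the rings
\[
\bigoplus_{m\in p^eM}R_m=R\cap K_0[p^eM].
\]
These rings are normal and contain $R^{p^e}$. Hence $X\to X_e$ is a finite universal homeomorphism of normal varieties, through which the $e$-th Frobenius morphism factors. The torus $T/T[p^e]$ acts faithfully on $X_e$.

\begin{prop}\label{prop:quotient}
Let $X$ be a normal variety with a faithful torus action of arbitrary complexity. Suppose that $p^e$ divides none of the multiplicities $\mu_D$. Let $\mu'_D$ be the prime-to-$p$ part of $\mu_D$, and put
\[
\Delta'_X=\sum_P\Bigl(1-\frac1{\max_{D\text{ over }P}\mu'_D}\Bigr)P .
\]
Then $X_e$ is $F$-liftable if and only if $(Y,\Delta'_X)$ is.
\end{prop}

\begin{proof}
The varieties $X$ and $X_e$ have the same field of invariants, and their vertical divisors correspond bijectively. So they have the same base. Identify the character lattice $p^eM$ of $T/T[p^e]$ with $M$. Since $\nu_D(m)=\ord_D(\chi^m)/\ord_D(t)$, the image of $D$ has slope $p^e\nu_D$. This lies in $pN\otimes\Z_{(p)}$ and has order $\mu'_D$ modulo $N$. Thus $B_{X_e}=\Delta'_X$, and Theorem \ref{thm:reduction}(b) applies.
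\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) By Proposition \ref{prop:split}, the pair $(Y,\Delta_X)$ is globally $F$-split. Since $\Delta'_X\leq\Delta_X$, so is $(Y,\Delta'_X)$. We conclude by Lemma \ref{lem:curve} and Proposition \ref{prop:quotient}.

(2) Smooth quadrics of dimension one or two, and their cones, are toric. So we may assume that the equation is
\[
x_1y_1+\dots+x_ny_n\quad(n\geq3)\qquad\text{or}\qquad x_1y_1+\dots+x_ny_n+z^2\quad(n\geq2).
\]
On the cone, let $\Gm^n$ act so that $s_i=x_iy_i$ and $z$ are invariant. The quotient is the affine space $\{\sum s_i=0\}$ or $\{\sum s_i+z^2=0\}$, and the quotient map is flat with reduced fibers. So $\Delta'=0$, and Proposition \ref{prop:quotient} applies.

On the projective quadric, take the $n$-dimensional torus of diagonal automorphisms. Its field of invariants is that of the hyperplane $Y\cong\PP^{n-2}$ or $\PP^{n-1}$ in the projective space with coordinates $(s_i)$ or $(s_i,z^2)$. The corresponding map of affine cones is flat, and its fibers are reduced away from $z=0$. Hence $Y$ is a base, and $\Delta'$ is supported on at most one hyperplane $H$. The toric Cartier section of $Y$, which fixes the forms $\dlog$ of the torus characters, can be chosen to be $\infty$-regular along $H$. So $(Y,\Delta')$ is $F$-liftable, and Proposition \ref{prop:quotient} applies again.
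\end{proof}

\begin{cor}\label{cor:descent}
In every characteristic $p>0$, there is a finite surjective morphism $g\colon X'\to X$ from a normal projective $F$-liftable variety to a smooth variety that is not $F$-liftable, such that $\sO_X\to g_*\sO_{X'}$ splits.
\end{cor}

\begin{proof}
Let $Q$ be as in Example \ref{eg:quadric}, and factor its $e$-th Frobenius morphism as $Q\to Q_e\to Q$ with $e\gg0$. The second morphism is split because $Q$ is globally $F$-split.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}

\begin{conv}\label{conv:S}
From now on, $p\geq5$. Let $(t,x)$ be coordinates on $\PP^1\times\PP^1$. Fix distinct points $P_1,P_2,P_3\in k$, and put $t_i=t-P_i$ and
\[
J=\{(1,2),\ (2,2),\ (2,3),\ (3,2),\ (3,3)\}.
\]
For $(i,\mu)\in J$, let $I_{i,\mu}=(t_i^p,x^\mu)$, viewed as an ideal sheaf cosupported at $(P_i,0)$. Let
\[
\pi\colon S\to\PP^1\times\PP^1
\]
be the normalized blow-up of $I=\prod_JI_{i,\mu}$, and let $f\colon S\to\PP^1$ be given by $t$.
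\end{conv}

Near each center, $\pi$ is toric in the coordinates $(t_i,x)$. So $S$ has toric singularities. The exceptional divisors are the curves $E_{i,\mu}$ for $(i,\mu)\in J$, with
\[
\ord_{E_{i,\mu}}t_i=\mu,\qquad\ord_{E_{i,\mu}}x=p .
\]

\begin{lem}\label{lem:S}
The surface $S$ is $F$-liftable and globally $F$-regular.
\end{lem}

\begin{proof}
Let $\Gm$ act by scaling $x$. The divisors over $P_i$ are the strict transform of the fiber, of slope $0$, and the $E_{i,\mu}$, of slope $p/\mu$. All of these slopes vanish modulo $p$. Hence
\[
B_S=\tfrac12P_1+\tfrac23P_2+\tfrac23P_3,
\]
and $S$ is $F$-liftable by Theorem \ref{thm:A}.

The pair $(\PP^1,B_S)$ is globally $F$-regular for $p\geq5$ \cite[Theorem 4.2]{Wat91}. So, for some $q=p^e$, there is a splitting $\sigma\in H^0(\PP^1,\omega^{1-q})$ of $F^e$ whose divisor is at least $(q-1)B_S+P_1+P_2+P_3$. Take its product with the toric splitting of the second factor. The product vanishes along the fibers $\{t_i=0\}$ and along $\{x=0\}$ and $\{x=\infty\}$. As a rational section of $\sO_S((1-q)K_S)$, its order along $E_{i,\mu}$ is
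\[
\mu\ord_{P_i}\sigma+p(q-1)-(q-1)(\mu+p-1)=\mu\ord_{P_i}\sigma-(q-1)(\mu-1)>0 .
\]
It therefore defines a splitting of $F^e$ on $S$ that vanishes along the complement of the smooth affine open subset $(\PP^1\setminus\{P_1,P_2,P_3\})\times\Gm$. By \cite[Theorem 3.9]{SS10}, $S$ is globally $F$-regular.
\end{proof}

By a \textit{fibration} we mean a morphism $h\colon W\to C'$ from a complete normal variety to a smooth projective curve with $h_*\sO_W=\sO_{C'}$. Let $\Sigma(h)\subset C'$ be the set of points whose fiber has a multiple component, and write $\gamma$ for the genus of $C'$. Since $k(C')$ is algebraically closed in $k(W)$, an element $u\in k(C')$ that is not a $p$-th power satisfies $du\neq0$ on $W$. Thus $h$ is generically smooth, and $\Sigma(h)$ is finite.

\begin{lem}\label{lem:upper}
Suppose that $W$ is of one of the two kinds in Theorem \ref{thm:C}. Then every fibration $h\colon W\to C'$ satisfies $\#\Sigma(h)\leq2-2\gamma$.
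\end{lem}

\begin{proof}
Suppose first that $\sT_W$ is generically generated by global sections. A global vector field $\theta$ induces a derivation $\bar\theta$ of $h_*\sO_W=\sO_{C'}$. By generic smoothness, we can choose $\theta$ so that $\bar\theta\neq0$. Let $u$ be a uniformizer at a point $Q\in\Sigma(h)$. It vanishes to order at least two along some prime divisor of $W$ over $Q$, so $\theta(u)$ vanishes along that divisor. Hence $\bar\theta$ vanishes at $Q$. As $\deg\sT_{C'}=2-2\gamma$, the inequality follows.

Suppose next that $W=(\mathcal P\times V)/T\to A$ is a toric fibration. By Blanchard's lemma \cite[Proposition 4.2.1]{BSU}, the action of $T$ descends to $C'$. If it is nontrivial, then $C'\cong\PP^1$, and the finite invariant set $\Sigma(h)$ consists of at most two points. If it is trivial, then $h$ is constant on the fibers of $W\to A$, so it factors through a fibration $h'\colon A\to C'$. Since $W\to A$ is locally trivial with reduced fibers, $\Sigma(h)=\Sigma(h')$. We conclude by the first case, applied to $A$.
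\end{proof}

\begin{lem}\label{lem:lower}
Let $g\colon W\to S$ be a surjective morphism from a complete normal variety, and let
\[
W\xrightarrow{\ h\ }C'\xrightarrow{\ \varphi\ }\PP^1
\]
be the Stein factorization of $f\circ g$. Then $\#\Sigma(h)>2-2\gamma$.
\end{lem}

\begin{proof}
Let $(i,\mu)\in J$ and $Q\in\varphi^{-1}(P_i)\setminus\Sigma(h)$. We claim that $\mu$ divides the ramification index $e_Q$ of $\varphi$ at $Q$.

The scheme $S\times_{\PP^1}C'$ is flat over $C'$, and its generic fiber is a projective line. So it is an irreducible surface. The image of $W$ in it is closed and maps onto $S$, hence is the whole surface. Choose a point $w\in W$ over the generic point of $E_{i,\mu}\times\{Q\}$. Let $z$ be a uniformizer of the local ring of $S$ at $E_{i,\mu}$. In $\sO_{W,w}$, the function $t_i$ is a unit times $z^\mu$, and $z$ is not a unit.

Choose a prime divisor $D$ on $W$ through $w$ along which $z$ vanishes. Then $t_i$ vanishes along $D$, so $h(D)=Q$. Since $Q\notin\Sigma(h)$, the divisor $D$ has multiplicity one in $h^*Q$. Therefore
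\[
e_Q=\ord_Dt_i=\mu\ord_Dz,
\]
which proves the claim.

Thus, outside $\Sigma(h)$, the ramification indices over $P_1$, $P_2$, $P_3$ are divisible by $2$, $6$, $6$, respectively. Write $\varphi$ as a power of Frobenius followed by a separable morphism $\varphi_s$ of degree $n$. Frobenius is bijective and preserves the genus. As $p\geq5$, the same divisibilities hold for $\varphi_s$. Let $\ell$ be the number of points over $\{P_1,P_2,P_3\}$. Then
\[
\ell\leq\frac n2+\frac n6+\frac n6+\#\Sigma(h).
\]
On the other hand, the Hurwitz formula gives $2\gamma-2\geq-2n+(3n-\ell)$. Combining the two inequalities, we obtain $\#\Sigma(h)\geq2-2\gamma+n/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The surface $S$ is $F$-liftable and globally $F$-regular by Lemma \ref{lem:S}. A surjective morphism to $S$ from a variety of either kind would give a fibration satisfying the conclusions of both Lemma \ref{lem:upper} and Lemma \ref{lem:lower}, which is impossible.
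\end{proof}

\section{Proof of Theorem \ref{thm:D}}

We keep Convention \ref{conv:S}. Write $I\sO_S=\sO_S(-G)$. The divisor $-G$ is Cartier and $\pi$-ample. The coefficient of $E_{i,\mu}$ in $G$ is
\[
g_{i,\mu}=\sum_{(i,\mu')\in J}\min(p\mu,\,p\mu')\in p\Z .
\]
Choose coprime positive integers $a,b$ so large that
\[
H=\pi^*\bigl(a\{t=\infty\}+b\{x=\infty\}\bigr)-G
\]
is ample. Put $L=\sO_S(H)$ and
\[
R=\bigoplus_{n\geq0}H^0(S,\sO_S(nH))\,\tau^n,\qquad X=\Spec R .
\]
Let $X^h$ be the henselization of $X$ at the vertex. Let $Z\to X^h$ be the base change of the contraction $\Spec_S\bigoplus_{n\geq0}L^n\to X$. We identify $S$ with its exceptional divisor, whose conormal bundle is $L$. Finally, let $U\subset S_{\mathrm{reg}}$ be the complement of the $E_{i,\mu}$. It is isomorphic to $\PP^1\times\PP^1$ minus three points, and $L|_U=\sO(a,b)$.

\begin{lem}\label{lem:cone}
The threefold $X$ is strongly $F$-regular and $F$-liftable.
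\end{lem}

\begin{proof}
A section ring of a globally $F$-regular variety is strongly $F$-regular \cite[Proposition 5.3]{SS10}.

Let $\Gm^2$ act by scaling $x$ and $\tau$. The invariant prime divisors on $X$ are the cones over those on $S$, and the order of $\tau$ along each is the corresponding coefficient of $H$. The slopes over $P_i$ are therefore $(0,0)$ and $(p/\mu,-g_{i,\mu}/\mu)$, all of which vanish modulo $p$. Over every other point there is a single divisor, of multiplicity one. Thus $B_X=B_S$, and Theorem \ref{thm:A} applies.
\end{proof}

\begin{lem}\label{lem:pi1}
Every connected finite quasi-\'etale cover of $X^h$ is trivial.
\end{lem}

\begin{proof}
It suffices to treat a Galois cover $X'\to X^h$, of degree $n$. Since $X^h$ is strongly $F$-regular and strictly henselian, $n$ is prime to $p$ \cite[Theorem A]{CST}. Let $Z'$ be the normalization of $Z$ in the function field of $X'$, and let $S'\subset Z'$ be the reduced preimage of $S$. It is the support of the closed fiber of the proper birational morphism $Z'\to X'$, so it is connected.

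We show that $S'$ is irreducible. Let $s\in S$ be a closed point. As $S$ is toric near $s$, the strict henselization of $Z$ at $s$ has a finite cover by a strict henselization $W$ of $\A^2\times\A^1$. On $W$, the divisor $S$ pulls back to the zero locus of the last coordinate $v$. By purity of the branch locus, the normalized pullback of $Z'$ to $W$ is \'etale outside $\{v=0\}$. By Abhyankar's lemma \cite[XIII, Section 5]{SGA1}, it becomes trivial on $W[v^{1/n}]$. Hence each strict henselization of $Z'$ over $s$ is a finite image of $W[v^{1/n}]$, in which the preimage of $S$ is irreducible. So $S'$ is locally irreducible, and therefore irreducible.

By Abhyankar's lemma again, $S'\to S$ is \'etale over $S_{\mathrm{reg}}$. The variety $U$ is simply connected by purity, and hence so is $S_{\mathrm{reg}}$. Thus $S'\to S$ is birational. The Galois group is then the inertia group of $S'$, which is cyclic of order $n$.

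Over $Z_{\mathrm{reg}}$, consider the eigensheaf $\mathcal M$ of the direct image of $\sO_{Z'}$ for the character of the conormal bundle of $S'$. It is invertible, and $\mathcal M^{\otimes n}\cong\sO(-S)$. Restricting to $U$, we see that $\sO(a,b)$ is divisible by $n$ in $\operatorname{Pic}U=\Z^2$. Since $a$ and $b$ are coprime, $n=1$.
\end{proof}

\begin{lem}\label{lem:fields}
Any three vector fields $\theta_1,\theta_2,\theta_3$ on $X^h$ are sections of $\sT_Z(-\log S)$ at the generic point of $S$. Their wedge product vanishes along $S$ as a section of $\bigwedge^3\sT_Z(-\log S)$.
\end{lem}

\begin{proof}
Since $\sT_{X^h}$ is the pullback of $\sT_X$, we may assume that the $\theta_i$ are homogeneous derivations of $R$. On $S_{\mathrm{reg}}$, put $\mathcal A=\sT_Z(-\log S)|_S$. There is an exact sequence
\[
0\to\sO_S\to\mathcal A\to\sT_S\to0 .
\]
A derivation of degree $j$ is a section of $\mathcal A\otimes L^j$. If it is nonzero, its order along $S$ as a section of $\sT_Z(-\log S)$ is $j$.

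Let $j<0$. On $U$, the sheaf $\mathcal A\otimes L^j$ is a successive extension of $\sO(ja,jb)$, $\sO(ja+2,jb)$, and $\sO(ja,jb+2)$. None of them has a nonzero section. So there are no derivations of negative degree, which proves the first assertion.

Let $j=0$. The image in $\sT_S$ of a section of $\mathcal A$ restricts to a vector field on $U$, and hence comes from a vector field $c(t)\partial_t+c'(x)\partial_x$ on $\PP^1\times\PP^1$. It is regular at the generic point of $E_{i,2}$, where $t_i$ has order two. So $c(P_i)=0$ for $i=1,2,3$. A vector field on $\PP^1$ with three zeros vanishes, so $c=0$. Therefore all global sections of $\mathcal A$ lie in the kernel of $\mathcal A\to f^*\sT_{\PP^1}$, which has rank two.

Thus $\theta_1\wedge\theta_2\wedge\theta_3$ is either zero or of positive degree, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
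By Lemmas \ref{lem:cone} and \ref{lem:pi1}, only (2) remains. Suppose that $\sT_{X^h}(-\log D)$ is free, with basis $\theta_1,\theta_2,\theta_3$. The three-form dual to $\theta_1\wedge\theta_2\wedge\theta_3$ generates $\omega_{X^h}(D)$, so $K_{X^h}+D$ is Cartier. By Lemma \ref{lem:fields}, this form has a pole of order at least two along $S$. Hence the discrepancy of $S$ with respect to $(X^h,D)$ is at most $-2$, and the pair is not lc. By \cite[Theorem 3.3]{HW02}, it is not $F$-pure either.
\end{proof}

\begin{thebibliography}{BTLM97}

\bibitem[AIS17]{AIS}
P.~Achinger, N.~Ilten, and H.~S\"u{\ss},
\emph{$F$-split and $F$-regular varieties with a diagonalizable group action},
J. Algebraic Geom. \textbf{26} (2017).

\bibitem[AWZ21]{AWZ}
P.~Achinger, J.~Witaszek, and M.~Zdanowicz,
\emph{Global Frobenius liftability I},
J. Eur. Math. Soc. \textbf{23} (2021).

\bibitem[AH06]{AH06}
K.~Altmann and J.~Hausen,
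\emph{Polyhedral divisors and algebraic torus actions},
Math. Ann. \textbf{334} (2006).

\bibitem[BSU13]{BSU}
M.~Brion, P.~Samuel, and V.~Uma,
\emph{Lectures on the structure of algebraic groups and geometric applications},
Hindustan Book Agency, 2013.

\bibitem[BTLM97]{BTLM}
A.~Buch, J.~F.~Thomsen, N.~Lauritzen, and V.~Mehta,
\emph{The Frobenius morphism on a toric variety},
Tohoku Math. J. \textbf{49} (1997).

\bibitem[CST18]{CST}
J.~Carvajal-Rojas, K.~Schwede, and K.~Tucker,
\emph{Fundamental groups of $F$-regular singularities via $F$-signature},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018).

\bibitem[HW02]{HW02}
N.~Hara and K.-i.~Watanabe,
\emph{F-regular and F-pure rings vs.\ log terminal and log canonical singularities},
J. Algebraic Geom. \textbf{11} (2002).

\bibitem[Kat70]{Kat70}
N.~M.~Katz,
\emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin},
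Publ. Math. IH\'ES \textbf{39} (1970).

\bibitem[Kaw26]{Kaw26}
T.~Kawakami,
\emph{Differential forms on $F$-singularities},
arXiv:2612.29849.

\bibitem[KT24]{KT24}
T.~Kawakami and T.~Takamatsu,
\emph{On Frobenius liftability of surface singularities},
arXiv:2402.08152.

\bibitem[KT26a]{KT26a}
T.~Kawakami and T.~Takamatsu,
\emph{A cusp surface singularity is Frobenius liftable},
arXiv:2608.00644.

\bibitem[KT26b]{KT26b}
T.~Kawakami and T.~Takamatsu,
\emph{Frobenius liftability of isolated complete intersections},
arXiv:2610.18221.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem[MS87]{MS87}
V.~B.~Mehta and V.~Srinivas,
\emph{Varieties in positive characteristic with trivial tangent bundle},
Compositio Math. \textbf{64} (1987).

\bibitem[SGA1]{SGA1}
A.~Grothendieck,
\emph{Rev\^etements \'etales et groupe fondamental},
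Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[SS10]{SS10}
K.~Schwede and K.~E.~Smith,
\emph{Globally $F$-regular and log Fano varieties},
Adv. Math. \textbf{224} (2010).

\bibitem[Sum74]{Sum74}
H.~Sumihiro,
\emph{Equivariant completion},
J. Math. Kyoto Univ. \textbf{14} (1974).

\bibitem[Wat91]{Wat91}
K.-i.~Watanabe,
\emph{$F$-regular and $F$-pure normal graded rings},
J. Pure Appl. Algebra \textbf{71} (1991).

\bibitem[Zda18]{Zda18}
M.~Zdanowicz,
\emph{Liftability of singularities and their Frobenius morphism modulo $p^2$},
Int. Math. Res. Not. (2018); arXiv:1603.05104.

\end{thebibliography}

\end{document}
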